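\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[Optimal domains without penalization]{Optimal domains for rough elliptic operators: a short proof without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Snelson and Teixeira: for an elliptic operator with bounded, measurable coefficients, the first Dirichlet eigenvalue has a minimizer among open subsets of a box with prescribed volume, and the optimal eigenfunction is locally H\"older continuous. One explicit competitor shows that the eigenfunction satisfies a linear equation across its free boundary, to which the De Giorgi--Nash theorem applies directly. The same equation yields linear growth at free boundary points. The constants do not depend on the volume of the box.
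\end{abstract}

\maketitle

\section{Introduction}

This note deals with the Faber--Krahn problem for an operator $L=-\nabla\cdot(A(x)\nabla\,\cdot\,)$ whose coefficients are only measurable. Let $d\geq 2$ and $0<\theta<\Theta$, and let $B\subset\R^d$ be a bounded open set with Lebesgue measure $|B|>1$. We write $M_{\theta,\Theta}(B)$ for the set of measurable, symmetric matrix fields with $\theta I\leq A\leq\Theta I$ in $B$. The first Dirichlet eigenvalue of $L$ on an open set $\Omega\subset B$ is
\[
\lambda_1^A(\Omega):=\inf_{v\in H_0^1(\Omega)\setminus\{0\}}\frac{\int_\Omega\nabla v\cdot(A\nabla v)\dd x}{\int_\Omega v^2\dd x},
\]
and the problem is to minimize it over
\[
\mathcal C:=\{\Omega\subset B:\ \Omega\text{ open},\ |\Omega|=1\}.
\]

The direct method easily produces a candidate $u$ for the optimal eigenfunction. The difficulty is to show that $u$ is continuous, so that $\{u>0\}$ is open. Snelson and Teixeira \cite{ST} did this by penalizing the constraints and developing a regularity theory for the penalized functional. We keep the constraints, and reduce the question to the classical theory of linear equations.

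\subsection{Main results}
The first statement contains \cite[Theorem 1.1]{ST}.

\begin{theorem}\label{t:main}
Let $A\in M_{\theta,\Theta}(B)$. Then $\lambda_1^A$ attains its minimum over $\mathcal C$. If $\Omega_*$ is any minimizer and $u_*\in H_0^1(\Omega_*)$ is any first eigenfunction, extended by zero, then $u_*$ is locally H\"older continuous in $B$, and
\[
\|u_*\|_{C^\alpha(K)}\leq C\|u_*\|_{L^2(\Omega_*)}\qquad\text{for every compact }K\subset B.
\]
Here $\alpha\in(0,1)$ depends only on $d,\theta,\Theta$, and $C$ depends only on $d,\theta,\Theta$ and $\dist(K,\partial B)$. One can choose $\Omega_*$ and $u_*$ so that $u_*\geq0$ and $u_*$ vanishes at every point of $B\setminus\Omega_*$.
\end{theorem}

As usual, Sobolev functions are identified with their continuous representatives when these exist. With a few more lines we also recover \cite[Theorem 1.2]{ST}.

\begin{theorem}\label{t:boundary}
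Let $u_*$ be as in Theorem \ref{t:main}, and let $x_0\in B$ satisfy $u_*(x_0)=0$. Then
\[
|u_*(x)|\leq C\|u_*\|_{L^2(\Omega_*)}\,|x-x_0|,\qquad x\in B_r(x_0),
\]
where $C,r>0$ depend only on $d,\theta,\Theta$ and $\dist(x_0,\partial B)$.
\end{theorem}

For the choice made at the end of Theorem \ref{t:main}, this applies at every point of $B\cap\partial\Omega_*$.

In \cite{ST}, the boundary of $B$ is assumed smooth, and the constants in both theorems depend on $|B|$. Its authors expected that dependence to be technical, and the statements above confirm this.

\subsection{Related work}
Buttazzo and Dal Maso \cite{BDM} proved the existence of minimizers among quasi-open sets. Open minimizers with Lipschitz eigenfunctions were obtained by Brian\c{c}on, Hayouni and Pierre \cite{BHP} for the Laplacian, and by Wagner \cite{W} for Lipschitz coefficients. Trey \cite{T} treated H\"older coefficients. For measurable coefficients, \cite{ST} is the only earlier proof of Theorem \ref{t:main} known to us.

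More was known when the volume enters as a term in the cost rather than as a constraint. In that setting, Buttazzo and Shrivastava \cite{BS} deduced openness from the theory of quasi-minima of Giaquinta and Giusti \cite{GG}, and dos Prazeres and Teixeira \cite{PT} proved linear growth at the free boundary in rough media. To use results of this kind here, one would first have to show that the constrained problem is equivalent to a penalized one.

Several of our ingredients are borrowed. The free boundary measure, and the bound $Cr^{d-1}$ for its mass on balls, go back to Alt and Caffarelli \cite{AC}. They are central to \cite{BHP}; see also \cite{BMPV,RTV}. Combining the truncation $(u-t)_+$ with the isoperimetric inequality is an idea of \cite{BHP}, used there and in \cite{ST}, in the limit $t\to0$, to justify a penalization. Lemma \ref{l:truncation} is a version of it at a fixed height $t$. Finally, it is classical that measures with such growth are divergences of good vector fields \cite{MZ,PhT}, and that they are admissible data for H\"older estimates \cite{RZ}. We include the short computation that we need. Our contribution is to obtain the growth bound directly from the constrained problem, before anything is known about continuity or boundedness, and to observe that linear theory then finishes the proof.

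\subsection{Proof summary}
Let $u\geq0$ minimize the Rayleigh quotient under the constraint $|\{u\neq0\}|\leq1$, with minimum value $\lambda$. Then $\mu=\lambda u-Lu$ is a nonnegative measure. Lowering $u$ by a height $t\sim r^d$ frees a volume $|B_{2r}|$, at an energy cost of order $r^d$. We spend this volume on a bump $\varphi$ of height $\sim r$ supported in a ball of radius $2r$. The competitor
\[
(u-t)_++\varphi
\]
then gives $\mu(B_r)\leq Cr^{d-1}$. It follows that the Newtonian field $F$ of $\mu$ belongs to $L^{2d}$ locally. Thus $u$ solves
\[
Lu-\lambda u=-\nabla\cdot F
\]
on both sides of the free boundary and across it, and the De Giorgi--Nash theorem applies.

That theorem is the only regularity result used for Theorem \ref{t:main}. It is also used in \cite{ST}, and an estimate of this kind is needed already inside $\Omega_*$. The penalized functional, the Caccioppoli inequality, the harmonic approximation and the two iterations of \cite{ST} are all avoided.

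\subsection{Open questions about the optimal domain}
Our estimates bound $u_*$ and $\mu$ from above only. They do not settle the questions of nondegeneracy and of density estimates for $\Omega_*$ raised in \cite{ST}.

\subsection{Organization of the paper}
Section \ref{s:constrained} establishes the growth bound for $\mu$. Theorem \ref{t:main} is proved in Section \ref{s:holder}, and Theorem \ref{t:boundary} in Section \ref{s:linear}.

\section{The constrained problem}\label{s:constrained}

For $v,w\in H_0^1(B)$, write $E(v,w)=\int_B\nabla v\cdot(A\nabla w)\dd x$ and $E(v)=E(v,v)$. Set
\begin{equation}\label{e:min}
\lambda:=\inf\big\{E(v):\ v\in H_0^1(B),\ \|v\|_{L^2}=1,\ |\{v\neq0\}|\leq1\big\}.
\end{equation}
A minimizing sequence has a subsequence that converges weakly in $H_0^1(B)$, strongly in $L^2(B)$, and almost everywhere. The limit satisfies the volume constraint by Fatou's lemma, and $E$ is weakly lower semicontinuous. So the infimum is attained, and $\lambda>0$. The absolute value of a minimizer is again a minimizer.

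From now on, $u$ denotes an arbitrary nonnegative minimizer of \eqref{e:min}. We define
\[
\langle\mu,\psi\rangle:=\lambda\int_Bu\psi\dd x-E(u,\psi),\qquad\psi\in H_0^1(B).
\]
Thus $\mu=\lambda u-Lu$ as a distribution, and $\langle\mu,u\rangle=0$. The minimality of $u$ will be used through the following inequality.

\begin{lemma}\label{l:variation}
If $\psi\in H_0^1(B)$ and $|\{u+\psi>0\}|\leq1$, then
\begin{equation}\label{e:variation}
2\langle\mu,\psi\rangle\leq E(\psi).
\end{equation}
Moreover, $\langle\mu,\varphi\rangle\geq0$ whenever $0\leq\varphi\in H_0^1(B)$. In particular, $\mu$ is a nonnegative Radon measure on $B$.
\end{lemma}

\begin{proof}
Let $z=(u+\psi)_+$. Since $u\geq0$, we have $z^2\geq2uz-u^2\geq u^2+2u\psi$. By the definition of $\lambda$,
\[
\lambda+2\lambda\int_Bu\psi\dd x\leq\lambda\int_Bz^2\dd x\leq E(z)\leq E(u+\psi)=\lambda+2E(u,\psi)+E(\psi),
\]
which is \eqref{e:variation}. For the second claim, take $\psi=-s\varphi$ with $s>0$, divide by $s$, and let $s\to0$.
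\end{proof}

Next, we free a prescribed amount of volume at a proportional cost.

\begin{lemma}\label{l:truncation}
Let $0<m\leq\frac12$, $t=4\lambda m/\theta$, and $w=\min(u,t)$. Then
\[
\langle\mu,w\rangle=0,\qquad E(w)\leq\lambda t,\qquad|\{u>t\}|\leq1-m.
\]
\end{lemma}

\begin{proof}
The numbers $\langle\mu,w\rangle$ and $\langle\mu,u-w\rangle$ are nonnegative and add up to $\langle\mu,u\rangle=0$, so both vanish. Since $\|u\|_{L^1}\leq|\{u>0\}|^{1/2}\|u\|_{L^2}\leq1$, it follows that
\[
E(w)=E(u,w)=\lambda\int_Buw\dd x\leq\lambda t.
\]
Let $V=|\{u>t\}|\leq1$. The gradient of $w$ vanishes a.e.\ outside $\{0<u<t\}$, a set of measure at most $1-V$. The Sobolev inequality (which holds here with constant $1$) and the Cauchy--Schwarz inequality give
\[
tV\leq tV^{\frac{d-1}d}\leq\|w\|_{L^{d/(d-1)}}\leq\|\nabla w\|_{L^1}\leq(1-V)^{1/2}(\lambda t/\theta)^{1/2}.
\]
Squaring and inserting the value of $t$, we get $4mV^2\leq1-V$. If $V>1-m\geq\frac12$, the left side would be greater than $m$ and the right side less than $m$.
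\end{proof}

The two lemmas combine to give the key estimate.

\begin{proposition}\label{p:growth}
If $B_{2r}(x)\subset B$ and $|B_{2r}|\leq\frac12$, then
\[
\mu(B_r(x))\leq C\lambda r^{d-1},\qquad C=C(d,\theta,\Theta).
\]
\end{proposition}

\begin{proof}
Take $t$ and $w$ from Lemma \ref{l:truncation} with $m=|B_{2r}|$. Choose $0\leq\varphi\in C_c^\infty(B_{2r}(x))$ with $\varphi=\lambda r$ on $B_r(x)$ and $|\nabla\varphi|\leq2\lambda$. The function $u+(\varphi-w)=(u-t)_++\varphi$ vanishes outside $\{u>t\}\cup B_{2r}(x)$, which has measure at most $1$. Hence \eqref{e:variation} applies to $\psi=\varphi-w$, and
\[
\lambda r\,\mu(B_r(x))\leq\langle\mu,\varphi\rangle=\langle\mu,\varphi-w\rangle\leq\tfrac12E(\varphi-w)\leq E(\varphi)+E(w)\leq4\big(\Theta+\theta^{-1}\big)\lambda^2|B_{2r}|.\qedhere
\]
\end{proof}

\section{H\"older continuity}\label{s:holder}

We use the De Giorgi--Nash theorem in the following form.

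\begin{theorem}[{\cite[Theorem 8.24]{GT}}]\label{t:DGN}
Let $A_0\in M_{\theta,\Theta}(B_1)$, let $0\leq c\leq c_0$ be constants, and let $G\in L^{2d}(B_1;\R^d)$. If $v\in H^1(B_1)$ is a weak solution of
\begin{equation}\label{e:linear}
-\nabla\cdot(A_0\nabla v)-cv=-\nabla\cdot G\quad\text{in }B_1,
\end{equation}
then
\[
\|v\|_{C^\alpha(B_{1/2})}\leq C\big(\|v\|_{L^2(B_1)}+\|G\|_{L^{2d}(B_1)}\big),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $d,\theta,\Theta,c_0$.
\end{theorem}

Let $r_d$ be the radius of a ball of volume $\frac12$, and put
\[
R(x_0):=\tfrac15\min\{r_d,\dist(x_0,\partial B)\},\qquad x_0\in B.
\]
We check that $u$ satisfies an equation of the form \eqref{e:linear} at every scale below $R(x_0)$.

\begin{lemma}\label{l:equation}
Let $x_0\in B$ and $0<\rho\leq R(x_0)$. Then $v(x)=u(x_0+\rho x)$ solves \eqref{e:linear} with $A_0(x)=A(x_0+\rho x)$, with $c=\lambda\rho^2$, and with a field $G$ such that
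\[
\lambda\rho^2\leq c_0,\qquad\|G\|_{L^{2d}(B_1)}\leq C\lambda\rho.
\]
The constants $c_0$ and $C$ depend only on $d,\theta,\Theta$.
\end{lemma}

\begin{proof}
Let $D=B_\rho(x_0)$. Since $D\subset B$ and $|D|\leq1$, we have $\lambda\leq\lambda_1^A(D)\leq\Theta\lambda_1^I(B_1)\rho^{-2}$. This is the first bound.

The field
\[
F(x):=\frac1{d|B_1|}\int_D\frac{x-y}{|x-y|^d}\dd\mu(y)
\]
is the gradient of the Newtonian potential of the finite measure $\mu|_D$. Hence $\nabla\cdot F=\mu$ in $D$, that is, $Lu-\lambda u=-\nabla\cdot F$ in $D$ in the sense of distributions.

To estimate $F$, let $p=2d$ and $\eps=\frac1{2(p-1)}$. By the choice of $R(x_0)$, Proposition \ref{p:growth} applies to $B_r(x)$ for all $x\in D$ and $r\leq2\rho$. In particular $\mu(\{x\})=0$, and summing over the annuli $2^{-k}\rho\leq|x-y|<2^{1-k}\rho$ gives
\[
\int_D|x-y|^{1-d+\eps}\dd\mu(y)\leq C\lambda\sum_{k\geq0}(2^{-k}\rho)^\eps\leq C\lambda\rho^\eps,\qquad x\in D.
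\]
Since $1-d=\frac{p-1}p(1-d+\eps)+\frac1p(\frac12-d)$, H\"older's inequality yields
\[
|F(x)|^p\leq C(\lambda\rho^\eps)^{p-1}\int_D|x-y|^{\frac12-d}\dd\mu(y),\qquad x\in D.
\]
Integrating in $x$, and using $\mu(D)\leq C\lambda\rho^{d-1}$, we obtain
\[
\int_D|F|^p\dd x\leq C\lambda^{p-1}\rho^{1/2}\cdot\rho^{1/2}\mu(D)\leq C\lambda^p\rho^d.
\]
The lemma follows with $G(x)=\rho F(x_0+\rho x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{The estimate for $u$.} Given a compact set $K\subset B$, let $\rho=\min_KR$. This number depends only on $d$ and $\dist(K,\partial B)$. For $x_0\in K$, Lemma \ref{l:equation} and Theorem \ref{t:DGN} give
\[
\|u(x_0+\rho\,\cdot\,)\|_{C^\alpha(B_{1/2})}\leq C\big(\rho^{-d/2}+\rho^{-1}\big),
\]
where $\alpha$ and $C$ depend only on $d,\theta,\Theta$. Thus $u$ is locally H\"older continuous in $B$. The estimate controls $\sup_K|u|$ and the H\"older quotients of pairs of points in $K$ at distance less than $\rho/2$. For the remaining pairs, the quotient is controlled by the supremum. Therefore
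\begin{equation}\label{e:holder}
\|u\|_{C^\alpha(K)}\leq C\big(d,\theta,\Theta,\dist(K,\partial B)\big).
\end{equation}

\emph{Existence.} The set $U=\{x\in B:u(x)>0\}$ is open, and $|U|\leq1$. We claim that $u\in H_0^1(U)$. Take $\varphi_n\in C_c^\infty(B)$ with $\varphi_n\to u$ in $H^1(B)$. The function $\min\{|\varphi_n|,(u-\frac1n)_+\}$ vanishes outside the compact subset $\operatorname{supp}\varphi_n\cap\{u\geq\frac1n\}$ of $U$, so it belongs to $H_0^1(U)$. These functions are bounded in $H^1$ and converge to $u$ in $L^2$, which proves the claim.

As $s$ increases from $0$, the measure of the open set $U\cup(B\cap B_s(0))$ increases continuously from $|U|\leq1$ to $|B|>1$. So one of these sets, call it $\Omega_*$, belongs to $\mathcal C$. Since $u\in H_0^1(\Omega_*)$, the definition of $\lambda$ gives
\[
\lambda_1^A(\Omega_*)\leq E(u)=\lambda\leq\lambda_1^A(\Omega)\qquad\text{for every }\Omega\in\mathcal C.
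\]
Hence $\Omega_*$ is a minimizer, the minimum equals $\lambda$, and $u$ is a nonnegative first eigenfunction of $\Omega_*$ that vanishes on $B\setminus\Omega_*$.

\emph{Arbitrary eigenfunctions.} Let $u_*$ be any first eigenfunction of any minimizer. Testing $Lu_*=\lambda u_*$ with $(u_*)_\pm$ shows that $E((u_*)_\pm)=\lambda\|(u_*)_\pm\|_{L^2}^2$. So each of $(u_*)_\pm$ is either zero or a multiple of a nonnegative minimizer of \eqref{e:min}. Applying \eqref{e:holder} to these minimizers completes the proof.
\end{proof}

\section{Linear growth at boundary points}\label{s:linear}

We use Moser's Harnack inequality with a right-hand side \cite[Theorems 8.17 and 8.18]{GT}: if the function $v$ in Theorem \ref{t:DGN} is nonnegative, then
\begin{equation}\label{e:harnack}
\sup_{B_{1/4}}v\leq C\Big(\inf_{B_{1/4}}v+\|G\|_{L^{2d}(B_1)}\Big),\qquad C=C(d,\theta,\Theta,c_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
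Both $(u_*)_+$ and $(u_*)_-$ vanish at $x_0$. As in the last step of the previous proof, it is therefore enough to treat a nonnegative minimizer $u$ of \eqref{e:min} with $u(x_0)=0$. By Lemma \ref{l:equation} and \eqref{e:harnack},
\[
\sup_{B_{\rho/4}(x_0)}u\leq C\lambda\rho,\qquad0<\rho\leq R(x_0).
\]
Take $\rho=4|x-x_0|$. Since $u$ is continuous and $\lambda\leq c_0R(x_0)^{-2}$, we conclude that
\[
u(x)\leq CR(x_0)^{-2}|x-x_0|\qquad\text{whenever }|x-x_0|\leq R(x_0)/4,
\]
with $C$ depending only on $d,\theta,\Theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
H.~W. Alt and L.~A. Caffarelli.
Existence and regularity for a minimum problem with free boundary.
\emph{J. Reine Angew. Math.}, 325:105--144, 1981.

\bibitem{BHP}
T.~Brian\c{c}on, M.~Hayouni, and M.~Pierre.
Lipschitz continuity of state functions in some optimal shaping.
\emph{Calc. Var. Partial Differential Equations}, 23:13--32, 2005.

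\bibitem{BMPV}
D.~Bucur, D.~Mazzoleni, A.~Pratelli, and B.~Velichkov.
Lipschitz regularity of the eigenfunctions on optimal domains.
\emph{Arch. Ration. Mech. Anal.}, 216:117--151, 2015.

\bibitem{BDM}
G.~Buttazzo and G.~Dal~Maso.
An existence result for a class of shape optimization problems.
\emph{Arch. Ration. Mech. Anal.}, 122:183--195, 1993.

\bibitem{BS}
G.~Buttazzo and H.~Shrivastava.
Optimal shapes for general integral functionals.
arXiv:1803.09310.

\bibitem{PT}
D.~dos Prazeres and E.~V. Teixeira.
Cavity problems in discontinuous media.
arXiv:1512.02002.

\bibitem{GG}
M.~Giaquinta and E.~Giusti.
Quasi-minima.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:79--107, 1984.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Classics in Mathematics. Springer, Berlin, 2001.

\bibitem{MZ}
N.~G. Meyers and W.~P. Ziemer.
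Integral inequalities of Poincar\'e and Wirtinger type for BV functions.
\emph{Amer. J. Math.}, 99:1345--1360, 1977.

\bibitem{PhT}
N.~C. Phuc and M.~Torres.
Characterizations of the existence and removable singularities of divergence-measure vector fields.
\emph{Indiana Univ. Math. J.}, 57:1573--1597, 2008.

\bibitem{RZ}
J.-M. Rakotoson and W.~P. Ziemer.
Local behavior of solutions of quasilinear elliptic equations with general structure.
\emph{Trans. Amer. Math. Soc.}, 319:747--764, 1990.

\bibitem{RTV}
E.~Russ, B.~Trey, and B.~Velichkov.
Existence and regularity of optimal shapes for elliptic operators with drift.
arXiv:1810.07943.

\bibitem{ST}
S.~Snelson and E.~V. Teixeira.
Optimal domains for elliptic eigenvalue problems with rough coefficients.
arXiv:2209.10572.

\bibitem{T}
B.~Trey.
Lipschitz continuity of the eigenfunctions on optimal sets for functionals with variable coefficients.
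arXiv:1909.12597.

\bibitem{W}
A.~Wagner.
Optimal shape problems for eigenvalues.
\emph{Comm. Partial Differential Equations}, 30:1039--1063, 2005.

\end{thebibliography}

\end{document}
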